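\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
We show that every pseudoconvex boundary point of finite type in an almost complex manifold of real dimension four has a local peak plurisubharmonic function, with uniform and optimal estimates. No plurisubharmonic defining function is assumed. We then prove Catlin's two-sided estimate of the Kobayashi pseudometric for every finite type. In each real dimension $2n\geq 6$ the existence of peak functions fails, even for type at most four and with a plurisubharmonic defining function. In dimension six it holds when the Levi determinant vanishes to finite order, and this condition is necessary for real analytic data.
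\end{abstract}
\title[Peak functions on domains of finite type]{Peak functions on pseudoconvex domains of finite type in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A generic almost complex manifold has no nonconstant holomorphic functions, so its pseudoholomorphic discs have to be controlled by plurisubharmonic functions. In $\C^n$, every pseudoconvex boundary point of finite type has a local peak plurisubharmonic function, by work of D.~Catlin \cite{ca1} and N.~Sibony \cite{si}. In $\C^2$, J.~E.~Forn\ae ss and N.~Sibony \cite{fs} obtained such functions with optimal estimates, and Catlin \cite{ca2} determined the size of the Kobayashi pseudometric.

In almost complex manifolds, the strictly pseudoconvex case was treated by S.~Ivashkovich and J.-P.~Rosay \cite{ir} and by H.~Gaussier and A.~Sukhov \cite{gs}. The closest earlier results on finite type are those of F.~Bertrand. They concern real dimension four and assume a $J$-plurisubharmonic defining function. In \cite{b1} he constructed local peak functions, and gave sharp lower estimates of the Kobayashi pseudometric when the type is at most four or the approach is nontangential. In \cite{b2} he showed that a point of higher type is at infinite Kobayashi distance if certain terms in a normal form vanish.

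A plurisubharmonic defining function need not exist locally, even at a point of finite type in $\C^2$ \cite{beh}. Our first result removes this hypothesis (see Theorem \ref{peak}). Throughout, structures and boundaries are $\mathcal C^\infty$ and dimensions are real.

\medskip
\noindent{\bf Theorem A.} {\it Let $D$ be a domain in an almost complex manifold $(M,J)$ of dimension four. Assume that $\partial D$ is $J$-pseudoconvex near $p$ and of type at most $m$ at $p$. Then there are a neighborhood $U$ of $p$ and $C>0$ such that for every $q\in\partial D\cap U$ there is $\varphi_q\in\mathcal C^1(\overline D\cap U)$, $J$-plurisubharmonic on $D\cap U$, with $|d\varphi_q|\leq C$ and
$$-C\dist(z,q)\leq\varphi_q(z)\leq-C^{-1}\dist(z,q)^m,\qquad z\in\overline D\cap U.$$}

The exponent $m$ cannot be lowered. Next we obtain Catlin's estimate with no restriction on the type, the approach or the defining function (see Theorem \ref{kob} and Corollary \ref{complete}). We write $\theta_\rho(v)=d\rho(v)-i\,d\rho(Jv)$.

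\medskip
\noindent{\bf Theorem B.} {\it Under the hypotheses of Theorem A, let $\rho$ be a defining function near $p$. Then the Kobayashi pseudometric of $D$ is comparable near $p$ to Catlin's pseudometric \eqref{N}. In particular
$$K_{(D,J)}(z,v)\geq c\left(\frac{|\theta_\rho(v)|}{|\rho(z)|}+\frac{|v|}{|\rho(z)|^{1/m}}\right)$$
for $z$ near $p$, and $p$ is at infinite Kobayashi distance from the points of $D$.}
\medskip

The appendix of \cite{b1} finds an obstruction to the scaling method beyond type four. There, harmonic terms are removed from $\rho$ after a disc has been straightened. We remove them first, by bending the disc, and straighten it afterwards. The scaled structures then converge for every type.

In view of the integrable case, one would expect peak functions to exist in all dimensions. This is false (see Subsection \ref{secex}).

\medskip
\noindent{\bf Theorem C.} {\it For every $n\geq3$ there are an almost complex structure $J$ on $\R^{2n}$ with polynomial coefficients and a smooth bounded domain $D=\{\rho<0\}$ such that:
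\begin{enumerate}
\item $\rho$ is a defining function, $J$-plurisubharmonic near $\overline D$;
\item every boundary point has D'Angelo type at most four;
\item on a nonempty open subset of $\partial D$, no point has a local peak $J$-plurisubharmonic function.
\end{enumerate}}

The example has a Levi form whose kernel is not integrable. That this can happen was discovered by W.~Alexandre and E.~Mazzilli \cite{am}, in their counterexample to an almost complex version of Freeman's theorem. Here we also need a plurisubharmonic defining function and a bound on the contact of all discs, singular ones included.

Our last result shows what remains true in dimension six (see Subsection \ref{secsix}).

\medskip
\noindent{\bf Theorem D.} {\it Let $\dim M=6$, and let $\partial D$ be $J$-pseudoconvex and of finite type at every point near $p$. If the Levi determinant of $\partial D$ does not vanish to infinite order at $p$, there is a local peak $J$-plurisubharmonic function at $p$. When $J$ and $\partial D$ are real analytic, the converse holds. In every dimension $2n\geq8$ the first assertion is false.}

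\section{Preliminaries}

We denote by $\D$ the unit disc, with variable $\zeta=x+iy$. We fix a Riemannian metric on $M$ for which $J$ is an isometry. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Levi geometry}
Put $d^cf=-df\circ J$ and $\theta_f=df+i\,d^cf$. The Levi form of a real function $f$ is the Hermitian form $\LL f(z,v)=dd^cf(v,Jv)$. A map $u$ from a disc to $M$ is $J$-holomorphic if $u_y=J(u)u_x$. In that case \cite[Lemma 1.2]{ir}
$$\Delta(f\circ u)=\LL f(u,u_x).$$
Consequently
$$\LL(\chi\circ f)=\chi'(f)\LL f+\chi''(f)|\theta_f|^2,\qquad \LL(fg)=f\LL g+g\LL f+2\re(\theta_f\overline{\theta_g}).$$
An upper semicontinuous function is $J$-plurisubharmonic if it is subharmonic along $J$-holomorphic discs. A \emph{local peak $J$-plurisubharmonic function} at $p\in\partial D$ is a continuous function on $\overline D\cap U$, for some neighborhood $U$ of $p$, which is $J$-plurisubharmonic on $D\cap U$, zero at $p$ and negative elsewhere.

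Let $\rho$ be a local defining function of $D$. The boundary is $J$-pseudoconvex (resp.\ strictly so) where $\LL\rho$ is nonnegative (resp.\ positive definite) on $\ker\theta_\rho$. The \emph{Levi determinant} is the determinant of this restriction, viewed as a function on $\partial D$.

The least eigenvalue of $\LL\rho$ on $\ker\theta_\rho$ is a Lipschitz function near $\partial D$, and every vector $v$ is within $C|\theta_\rho(v)|$ of $\ker\theta_\rho$. So if $\partial D$ is $J$-pseudoconvex near $p$, then for all $z\in M$ near $p$
\begin{equation}\label{levi}
\LL\rho(z,v)\geq-C\big(|\rho(z)||v|^2+|\theta_\rho(v)||v|\big).
\end{equation}

Let $\ord$ be the order of vanishing at $0$. The \emph{D'Angelo type} at $p$ is the supremum of $\ord(\rho\circ u)/\ord(u-p)$ over nonconstant $J$-holomorphic germs with $u(0)=p$. The \emph{regular type} is the same supremum over immersed germs. In the existence statements of Theorems A, B and D we use only the bound on the regular type, which is the weaker hypothesis.

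\subsection{Pseudoholomorphic discs}
We use four standard facts. Here $J_{st}$ is the standard structure.
\begin{enumerate}
\item[(F1)] If a smooth germ satisfies $u_y-J(u)u_x=O(|\zeta|^k)$, there is a $J$-holomorphic germ with the same $k$-jet. Indeed the derivatives $\partial_x^ju(0)$, $j\le k$, can be prescribed \cite[Proposition 1.1]{ir}, and they determine the $k$-jet through the equation.
\item[(F2)] Let $J_\nu\to J_{st}$ in $\mathcal C^\infty$ near a closed ball with center $w$. There is $c>0$ such that, for large $\nu$ and $|v|\leq c$, some $J_\nu$-holomorphic map $u$ from $\D$ to the ball has $u(0)=w$ and $u_x(0)=v$ \cite{nw,sk}.
\item[(F3)] Let $J_\nu\to J_{st}$ in $\mathcal C^\infty_{loc}$. A sequence of $J_\nu$-holomorphic maps which is bounded in $\mathcal C^1_{loc}$ has a subsequence converging in $\mathcal C^1_{loc}$ to a holomorphic map \cite{sk}, \cite[\S1.d]{ir}.
\item[(F4)] If $J(0)=J_{st}$, then near $0$ the function $|z|^2$ is strictly $J$-plurisubharmonic, and Chirka's function $\log|z|+A|z|$ is $J$-plurisubharmonic for some $A>0$ \cite[Lemmas 1.3 and 1.4]{ir}.
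\end{enumerate}

\section{Construction of peak functions in dimension four}

In this section and the next, $D$, $p$ and the integer $m\geq 2$ are as in Theorem A. We fix a defining function $\rho$ and a smooth unit section $X$ of $\ker\theta_\rho$ near $p$. All estimates are uniform in the boundary point $q$ near $p$.

\subsection{Adapted coordinates}
\begin{prop}\label{coord}
For $q\in\partial D$ near $p$ there are embeddings $\Psi_q$ of a fixed ball of $\C^2$ into $M$, smooth in $q$, with $\Psi_q(0)=q$ and $d_0\Psi_q(1,0)=X(q)$, such that in these coordinates
\begin{align}
J&=J_{st}+O(|z_2|+|z_1|^{m+1}),\label{J}\\
\rho&=\re z_2+P_q(z_1)+O(|z_1|^{m+1}+|z_2||z|).\label{rho}
\end{align}
Here $P_q$ is a real polynomial of the form
\begin{equation}\label{P}
\sum_{j,k\geq1,\ j+k\leq m}a_{jk}z_1^j\bar z_1^k,
\end{equation}
and $\sum|a_{jk}|\geq c>0$.
\end{prop}

\begin{proof}
Choose a smooth vector field $e$ with $\theta_\rho(e)=1$. In a fixed chart, take affine coordinates with origin $q$ and basis $X,JX,e,Je$ at $q$. Then $J(0)=J_{st}$ and $d_0\rho=dx_2$.

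We construct $u=u^1+\dots+u^{m+1}$, with $u^k$ homogeneous of degree $k$ in $(\zeta,\bar\zeta)$ and $u^1=(\zeta,0)$. The part of degree $k-1$ of the equation $u_y=J(u)u_x$ prescribes $\partial_{\bar\zeta}u^k$ in terms of $u^1,\dots,u^{k-1}$. Integrate it term by term in $\bar\zeta$ and add $(0,c_k\zeta^k)$. This addition changes the coefficient of $\zeta^k$ in $\rho\circ u$ by $c_k/2$, and we choose $c_k$ to make that coefficient zero. The result is smooth in $q$ and satisfies
$$u_y-J(u)u_x=O(|\zeta|^{m+1}),\qquad \rho\circ u=P_q+O(|\zeta|^{m+1}),$$
with $P_q$ of the form \eqref{P}. If $P_p=0$, then (F1) gives an immersed disc with order of contact greater than $m$ at $p$. So $P_p\neq0$, and $\sum|a_{jk}|\geq c$ near $p$.

With $e_0=(0,1)$, put
$$\Psi_q(z)=u(z_1)+x_2e_0+y_2J(u(z_1))e_0.$$
Then $d_0\Psi_q$ is the identity, and $J\,d\Psi_q-d\Psi_q\,J_{st}=O(|z_1|^{m+1})$ on $\{z_2=0\}$. This gives \eqref{J}. The function $\rho(\Psi_q(z))-\rho(u(z_1))-\re z_2$ vanishes on $\{z_2=0\}$ and has zero differential at $0$, which gives \eqref{rho}.
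\end{proof}

By Taylor's formula, the remainders in \eqref{J} and \eqref{rho} are sums of monomials of the indicated size, with smooth coefficients bounded in every $\mathcal C^k$. So they may be differentiated. We write $P=P_q$ and
$$r=|z_1|,\qquad \Lambda=\Lambda_q(r)=\sum|a_{jk}|r^{j+k},\qquad \delta=|z_2|+\Lambda.$$
Near $0$ we have $r^m\lesssim\Lambda\lesssim r^2$, $|P|\leq\Lambda$ and $|z|\lesssim\delta^{1/m}$.

Let $u$ be a $J$-holomorphic germ with $u(0)=z$ and $u_x(0)=v$. Differentiating its equation gives $\Delta u=(\partial_{u_y}J)u_x-(\partial_{u_x}J)u_y$. By \eqref{J}, $J-J_{st}=O(\delta)$ and $|\partial_wJ|\lesssim\delta|w_1|+|w_2|$. Hence
\begin{equation}\label{disc}
u_y(0)=iv+O(\delta|v|),\qquad \Delta u(0)=O(\delta|v|^2+|v||v_2|).
\end{equation}
Take $z=(z_1,0)$ and $v=(1,0)$. Then \eqref{rho} and \eqref{disc} give $\LL\rho(z,v)=\Delta P+O(\Lambda/r)$ and $|\rho(z)|+|\theta_\rho(v)|\lesssim\Lambda/r$. By \eqref{levi},
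\begin{equation}\label{subh}
\Delta P\geq-C\Lambda/r\quad\text{for small } r>0.
\end{equation}

\subsection{A lemma in one variable}
The following is a version of the bumping lemma of \cite{fs} which is uniform over nonhomogeneous polynomials.

\begin{lem}\label{bump}
There are $c,C>0$, depending only on $m$, such that for every nonzero real polynomial $P$ of the form \eqref{P} there is $H\in\mathcal C^\infty(\C\setminus\{0\})$ with
$$H\leq-c\Lambda,\qquad |\nabla^jH|\leq C\Lambda/r^j\quad(j=0,1,2),\qquad \Delta H+|\Delta P|\geq c\Lambda/r^2.$$
\end{lem}

\begin{proof}
Fix $\kappa>0$. Let $\mathcal R$ be the compact set of real polynomials $R$ of degree at most $m-2$ with $\max_{|w|\leq1}|R|=1$. The zero set of $R\in\mathcal R$ has area zero. So there is $\chi\in\mathcal C_c^\infty(\{|w|<5\})$, with $0\leq\chi\leq1$ and $\chi=1$ near $\{R=0,\ |w|\leq4\}$, whose support has area so small that $g=\frac1{2\pi}\chi*\log|\cdot|$ satisfies $|g|+|\nabla g|\leq\kappa$ on $\{|w|\leq4\}$. For some $A$ we then have
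$$\Delta g\geq0,\qquad \Delta g+A|R|\geq1\quad\text{on }\{|w|\leq4\}.$$
After increasing $A$, this also holds for all polynomials close to $R$. Hence finitely many functions $g$ and one constant $A=A(\kappa)$ serve for all of $\mathcal R$.

Put $r_j=2^j$ for $j\in\mathbb Z$. Since $P$ has no harmonic terms, the maximum of $|(\Delta P)(r_jw)|$ on $\{|w|\le1\}$ is comparable to $\Lambda(r_j)/r_j^2$. Normalize this polynomial and let $g_j$ be the associated function. Fix a cutoff $0\leq\sigma\leq1$ supported in $\{1/2<|w|<4\}$ and equal to $1$ on $\{1\leq|w|\leq2\}$. Set
$$G(z_1)=\sum_j\Lambda(r_j)\,(\sigma g_j)(z_1/r_j).$$
At each point at most three terms occur. They have $\Lambda(r_j)\asymp\Lambda(r)$, and $\sigma=1$ in one of them. Since $\Delta(\sigma g_j)\geq\sigma\Delta g_j-C\kappa$, we get
$$|G|\leq C_1\kappa\Lambda,\qquad \Delta G\geq(c_1-C_1\kappa)\Lambda/r^2-C_1A|\Delta P|,$$
with $c_1,C_1$ independent of $\kappa$ and $P$. Also $\Delta\Lambda\leq m^2\Lambda/r^2$. Choose $\kappa$ with $(1+2m^2)C_1\kappa<c_1$. Then $H=(G-2C_1\kappa\Lambda)/(C_1A)$ has the required properties.
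\end{proof}

We set $H(0)=0$, so that $H$ is of class $\mathcal C^{1,1}$. By \eqref{subh}, for small $r>0$,
\begin{equation}\label{strict}
\Delta(P+H)\geq c\Lambda/r^2.
\end{equation}

\subsection{The peak function}
Put
$$\eps=\frac1{2m},\qquad s=1+\eps,\qquad \gamma=1-2\eps,\qquad \eta=-\frac12\cos\frac{s\pi}2>0,$$
and, using the principal branch,
$$W=2\Lambda-z_2,\qquad h(W)=\re W^s+\eta|W|^s.$$

\begin{theo}\label{peak}
There is a ball $B$ centered at $0$, independent of $q$, such that
$$\varphi=\re z_2+P(z_1)+H(z_1)+h(W)+|z_1|^2|W|^\gamma$$
is $\mathcal C^1$ on $\overline D\cap B$ with uniformly bounded differential, is $J$-plurisubharmonic on $D\cap B$, and satisfies $-C|z|\leq\varphi\leq-c|z|^m$ on $\overline D\cap B$.
\end{theo}

\begin{proof}
{\it Step 1: size of $\varphi$.} Since $|z|\lesssim\delta^{2\eps}$, the remainder in \eqref{rho} is $O(\delta^{1+2\eps})$. So on $\overline D$
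\begin{equation}\label{reW}
\Lambda-C\delta^{1+2\eps}\leq\re W\leq3\Lambda+|\rho|+C\delta^{1+2\eps}.
\end{equation}
Also $|W|\geq|z_2|-2\Lambda$, so that $4|W|\ge\delta-C\delta^{1+2\eps}$. For $B$ small it follows that $|W|\asymp\delta$ and $|\arg W|\leq3\pi/4$. Thus $\varphi$ is well defined and $|\varphi|\lesssim\delta\lesssim|z|$. Moreover
$$d\varphi-dx_2=O(r+\delta^\eps+r^2\delta^{-2\eps})=O(\delta^\eps),$$
which gives the $\mathcal C^1$ statement.

As $s\leq5/4$, we have $h(W)\leq-\eta|W|^s$ for $\pi/2\leq|\arg W|\leq3\pi/4$. By homogeneity and compactness,
$$h(W)\leq-c|W|^s+C|W|^\eps\max(\re W,0)\quad\text{for }|\arg W|\leq3\pi/4.$$
Using \eqref{reW} and $|z_1|^2|W|^\gamma\lesssim\delta^{1+2\eps}$, we obtain
$$\varphi\leq-|\rho|-c\Lambda-c\delta^s+C\delta^\eps(\Lambda+|\rho|)+C\delta^{1+2\eps}.$$
For $B$ small this gives $\varphi\leq-c(\Lambda+\delta^s)\leq-c|z|^m$.

\smallskip
{\it Step 2: the Levi form where $z_1\neq0$.} Let $z\in D\cap B$ with $z_1\neq0$, and let $u$ be as in \eqref{disc}. Put $a=\Lambda/r^2$, which is bounded, and
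$$Q=(a+\delta^\gamma)|v|^2+\delta^{\eps-1}|v_2|^2.$$
Below, $o(Q)$ is understood as $z\to0$, uniformly in $q$ and $v$. We have $\delta|v|^2\leq\delta^{2\eps}Q$ and $|v||v_2|\leq\delta^{\eps/2}Q$. Hence \eqref{disc} gives $\Delta u(0)=o(Q)$ and
$$\LL f(z,v)=\Delta f\,|v_1|^2+o(Q)\qquad\text{for } f=P+H,\ \Lambda,\ |z_1|^2,$$
because these functions of $z_1$ have bounded first and second derivatives. By \eqref{strict},
\begin{equation}\label{L1}
\LL(\re z_2+P+H)\geq ca|v_1|^2+o(Q).
\end{equation}

Let $w=W\circ u$ and $E=(ar+\delta)|v|$. At $\zeta=0$,
$$w_x=-v_2+O(E),\qquad w_y=-iv_2+O(E),\qquad |\Delta w|\lesssim Q.$$
Since $a^2r^2=a\Lambda\leq a\delta$, we have $E^2\lesssim\delta Q$. Also $|v_2|^2\leq\delta^{1-\eps}Q$, so $|\nabla w|^2\lesssim\delta^{1-\eps}Q$. Now $|\nabla h|\lesssim\delta^\eps$, $|\nabla^2h|\lesssim\delta^{\eps-1}$ and $\Delta h=\eta s^2|W|^{\eps-1}$. The chain rule gives
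\begin{equation}\label{L2}
\begin{split}
\LL(h(W))&=\eta s^2|W|^{\eps-1}|v_2|^2+O\big(\delta^{\eps-1}(E|v_2|+E^2)+\delta^\eps Q\big)\\
&=\eta s^2|W|^{\eps-1}|v_2|^2+O(\delta^{\eps/2}Q).
\end{split}
\end{equation}
Finally, $\LL(|z_1|^2|W|^\gamma)-|W|^\gamma\LL|z_1|^2$ is bounded in modulus by a constant times
$$r|v|\delta^{\gamma-1}|\nabla w|+r^2\big(\delta^{\gamma-2}|\nabla w|^2+\delta^{\gamma-1}|\Delta w|\big)\lesssim\big(r\delta^{-3\eps/2}+r^2\delta^{-3\eps}\big)Q.$$
As $r\lesssim\delta^{2\eps}$, it follows that
\begin{equation}\label{L3}
\LL(|z_1|^2|W|^\gamma)=4|W|^\gamma|v_1|^2+o(Q).
\end{equation}
Adding \eqref{L1}, \eqref{L2} and \eqref{L3}, we get $\LL\varphi\geq cQ\geq c\delta^\gamma|v|^2$ when $B$ is small.

\smallskip
{\it Step 3: the set $z_1=0$.} On $D\cap B$ the function $\varphi$ is locally $\mathcal C^{1,1}$, and $\LL\varphi\geq c\delta^\gamma|v|^2$ almost everywhere, with $\delta>0$. The operator $\LL$ has smooth coefficients. So, on a compact subset, the Levi form of a mollification of $\varphi$ differs from the mollification of $\LL\varphi$ by a term tending uniformly to zero. Thus $\varphi$ is locally a uniform limit of smooth $J$-plurisubharmonic functions, and it is $J$-plurisubharmonic.
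\end{proof}

Theorem A follows with $\varphi_q=\varphi\circ\Psi_q^{-1}$, since the sets $\Psi_q(B)$ contain a fixed neighborhood of $p$ for $q$ near $p$.

To see that the exponent is sharp, take $\{\re z_2+|z_1|^m<0\}\subset\C^2$ with $m$ even. If $\varphi$ is plurisubharmonic and $-C|z|\leq\varphi\leq-c|z|^k$, the mean value inequality on the disc $(t^{1/m}\zeta,-t)$ gives $ct^{k/m}\leq Ct$ for small $t$. Hence $k\geq m$.

\section{Sharp estimates of the Kobayashi pseudometric}

Recall that $K_{(D,J)}(z,v)$ is the infimum of the numbers $1/R>0$ such that some $J$-holomorphic $u:\D\to D$ has $u(0)=z$ and $u_x(0)=Rv$. Its integrated form is the Kobayashi pseudodistance. Let $\lambda=\LL\rho(\cdot,X)$, and for $2\leq k\leq m$ put
$$\lambda_k=\max\big\{|Y_1\cdots Y_{k-2}\lambda| : Y_j\in\{X,JX\}\big\}.$$
The analogue of the pseudometric of \cite{ca2} is
\begin{equation}\label{N}
N(z,v)=\frac{|\theta_\rho(v)|}{|\rho(z)|}+|v|\sum_{k=2}^m\left(\frac{\lambda_k(z)}{|\rho(z)|}\right)^{1/k}.
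\end{equation}

\begin{theo}\label{kob}
For $z\in D$ near $p$ and $v\in T_zM$,
$$cN(z,v)\leq K_{(D,J)}(z,v)\leq CN(z,v),\qquad N(z,v)\geq c|v||\rho(z)|^{-1/m}.$$
\end{theo}

As in \cite{b1}, the lower bound is proved by the renormalization method of F.~Berteloot \cite{bl}.

\subsection{Localization of discs}
The next lemma is the usual argument with peak and antipeak functions; compare \cite{ga,gs,ir}.

\begin{lem}\label{attr}
If $u_\nu:\D\to D$ are $J$-holomorphic and $u_\nu(0)\to p$, then $u_\nu\to p$ locally uniformly.
\end{lem}

\begin{proof}
Work in a ball $\{|z|\leq r_2\}$ about $p$, near which $\varphi=\varphi_p$ is defined and $\ell=\log|z|+A|z|$ is negative and $J$-plurisubharmonic. Choose successively $b>0$, $0<r_1<r_2$ and $\kappa>0$ so that $\varphi<-2b$ for $|z|=r_2$, $\varphi>-b$ for $|z|\leq r_1$, and $\kappa\ell>-b$ for $|z|=r_1$.

Let $\psi_1=\max(\varphi,-2b)$. Let $\psi_2=\varphi+\kappa\ell$ for $|z|\leq r_1$, and $\psi_2=\max(\varphi+\kappa\ell,-2b)$ for $r_1\leq|z|\leq r_2$. Extended by $-2b$, both functions are negative and $J$-plurisubharmonic on $D$. Each of the conditions $\psi_1(z)\to0$ and $\psi_2(z)\to-\infty$ is equivalent to $z\to p$.

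Fix $0<t<1$. The mean of $\psi_1\circ u_\nu$ on $\{|\zeta|=t\}$ tends to $0$, so $u_\nu\to p$ in measure on this circle. Hence the mean of $\psi_2\circ u_\nu$ tends to $-\infty$. By the Poisson inequality, $\psi_2\circ u_\nu\to-\infty$ locally uniformly on $\{|\zeta|<t\}$.
\end{proof}

\subsection{The scaling method}
Let $p_\nu\in D$ tend to $p$. The map $(q,t)\mapsto\Psi_q(0,-t)$ is a local diffeomorphism at $(p,0)$. So $p_\nu=\Psi_{q_\nu}(0,-t_\nu)$ with $q_\nu\to p$ and $t_\nu\asymp|\rho(p_\nu)|$. Define $\tau_\nu>0$ by $\Lambda_{q_\nu}(\tau_\nu)=t_\nu$, so that $\tau_\nu^m\lesssim t_\nu\lesssim\tau_\nu^2$. Put
$$F_\nu(w)=\Psi_{q_\nu}(\tau_\nu w_1,t_\nu w_2),\qquad J_\nu=F_\nu^*J,\qquad \rho_\nu=t_\nu^{-1}\rho\circ F_\nu,$$
and $w^0=(0,-1)$. Thus $F_\nu(w^0)=p_\nu$.

\begin{lem}\label{scal}
After passing to a subsequence, the following hold.
\begin{enumerate}
\item $J_\nu\to J_{st}$ and $\rho_\nu\to\rho_\infty=\re w_2+P_\infty(w_1)$ in $\mathcal C^\infty_{loc}(\C^2)$, where $P_\infty\neq0$ has the form \eqref{P}.
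\item On $\Omega=\{\rho_\infty<0\}$, $F_\nu^*N$ converges locally uniformly to a continuous family of norms $N_\infty$.
\item The paths from $w^0$ of $N_\infty$-length at most $R$ lie in a compact set $K_R\subset\Omega$.
\item Every holomorphic map $\C\to\Omega$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{J}, the entries of $J-J_{st}$ at $(\tau_\nu w_1,t_\nu w_2)$ are $O(t_\nu)$ in $\mathcal C^k$ on compact sets of $w$, for every $k$. Conjugation by the dilation multiplies them by at most $\tau_\nu/t_\nu$. So $J_\nu-J_{st}=O(\tau_\nu)$. Likewise the remainder in \eqref{rho} contributes $O(\tau_\nu)$ to $\rho_\nu$. The moduli of the coefficients of $t_\nu^{-1}P_{q_\nu}(\tau_\nu w_1)$ add up to $1$, so a subsequence has a nonzero limit.

(2) The first component of $X_\nu=\tau_\nu F_\nu^*X$ tends to $1$ in $\mathcal C^\infty_{loc}$. The second is determined by $\theta_{\rho_\nu}(X_\nu)=0$, and $\theta_{\rho_\nu}$ tends to $\theta_\infty=dw_2+2\partial P_\infty$. So $X_\nu$ converges in $\mathcal C^\infty_{loc}$, and
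$$\tau_\nu^2t_\nu^{-1}\lambda\circ F_\nu=\LL_{J_\nu}\rho_\nu(\cdot,X_\nu)\longrightarrow\Delta P_\infty(w_1)\quad\text{in }\mathcal C^\infty_{loc}.$$
Differentiating along $X_\nu$ and $J_\nu X_\nu$, we find $\tau_\nu^kt_\nu^{-1}\lambda_k\circ F_\nu\to\mu_k(w_1)$. Here $\mu_k$ is the largest modulus of a real partial derivative of order $k-2$ of $\Delta P_\infty$. Since $|dF_\nu(v)|/\tau_\nu\to|v_1|$, the limit of $F_\nu^*N$ is
$$N_\infty(w,v)=\frac{|\theta_\infty(v)|}{|\rho_\infty(w)|}+|v_1|\sum_{k=2}^m\left(\frac{\mu_k(w_1)}{|\rho_\infty(w)|}\right)^{1/k}.$$
This is a norm, because $\mu_k$ is a positive constant for $k=\deg P_\infty$.

(3) Along such a path, the first term of $N_\infty$ gives $|\log|\rho_\infty||\leq R$. The term $k=\deg P_\infty$ then bounds the Euclidean length of the first component. The first term now bounds that of the second component.

(4) If $g:\C\to\Omega$ is holomorphic, then $\rho_\infty\circ g$ is subharmonic, since \eqref{subh} gives $\Delta P_\infty\geq0$. Being negative, it is constant. Hence $\Delta P_\infty(g_1)|g_1'|^2=0$, and $g_1$ is constant by the open mapping theorem. Then $\re g_2$ is constant, and so is $g_2$.
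\end{proof}

\begin{proof}[Proof of Theorem \ref{kob}]
It suffices to prove each inequality along a subsequence of an arbitrary sequence $p_\nu\to p$.

For large $\nu$, $F_\nu$ maps a fixed ball about $w^0$ into $D$. By (F2) and Lemma \ref{scal},
$$K_{(D,J)}(p_\nu,dF_\nu v)\lesssim|v|\lesssim N(p_\nu,dF_\nu v).$$
This is the upper bound. Since $|dF_\nu v|\lesssim\tau_\nu|v|\lesssim|\rho(p_\nu)|^{1/m}|v|$, it also gives the last inequality of the theorem.

If the lower bound fails, there are $J$-holomorphic maps $u_\nu:\D\to D$ with $u_\nu(0)\to p$ such that $f_\nu=N(u_\nu,\partial_xu_\nu)$ satisfies $f_\nu(0)\to\infty$. By Lemma \ref{attr}, $u_\nu\to p$ uniformly on $\{|\zeta|\leq1/2\}$. Let $\zeta_\nu$ maximize $(1/2-|\zeta|)f_\nu(\zeta)$ on this disc, and call the maximum $2R_\nu$. Then $R_\nu\to\infty$. The maps
$$g_\nu(\zeta)=u_\nu\big(\zeta_\nu+\zeta/f_\nu(\zeta_\nu)\big),\qquad |\zeta|\leq R_\nu,$$
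satisfy $N(g_\nu,\partial_xg_\nu)\leq2$, with value $1$ at $0$. The same bound holds for the derivative in any unit direction, since $N(z,\cdot)$ is invariant under $\cos\alpha+J\sin\alpha$.

Apply Lemma \ref{scal} to the points $g_\nu(0)$, and put $\tilde g_\nu=F_\nu^{-1}\circ g_\nu$. Fix $R$ and a compact neighborhood $K'\subset\Omega$ of $K_{3R}$. For large $\nu$, the $N_\infty$-speed of $\tilde g_\nu$ along a ray from $0$ is at most $3$ as long as its image stays in $K'$. So it cannot leave $K'$ before time $R$. Thus $\tilde g_\nu$ is defined on $\{|\zeta|\leq R\}$, maps it into $K_{3R}$, and has bounded derivative there.

By (F3), a subsequence converges in $\mathcal C^1_{loc}$ to a holomorphic map $g:\C\to\Omega$ with $N_\infty(g(0),g'(0))=1$. This contradicts part (4) of Lemma \ref{scal}.
\end{proof}

\subsection{Complete hyperbolicity}
The following corollary completes the proof of Theorem B. In dimension four it extends \cite[Theorem 1]{ir} from smooth strictly pseudoconvex boundaries to every finite type.

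\begin{cor}\label{complete}
The point $p$ is at infinite Kobayashi distance from the points of $D$. If $D$ is relatively compact and $J$-pseudoconvex of finite type at every boundary point, then either $D$ is complete hyperbolic or there is a nonconstant $J$-holomorphic map $\C\to D$.
\end{cor}

\begin{proof}
Fix $z_0\in D$ and a small ball $V$ about $p$ not containing $z_0$. Suppose that $z_0$ is joined to points $p_\nu\to p$ by paths of Kobayashi length at most $R$. The final portion of such a path, from $\partial V$ to $p_\nu$ inside $V$, has Riemannian length at least $c$. By Theorem \ref{kob}, $|\rho|\leq e^{CR}|\rho(p_\nu)|$ on this portion. Hence $R\geq c(e^{CR}|\rho(p_\nu)|)^{-1/m}$, which is impossible for large $\nu$.

In the global situation, it follows that Kobayashi bounded sets are relatively compact in $D$. So $D$ is complete hyperbolic if $K_{(D,J)}\geq c|v|$ on $D$. Otherwise Brody's reparametrization gives a nonconstant $J$-holomorphic map $\C\to\overline D$ which is a locally uniform limit of discs in $D$. By Lemma \ref{attr}, it does not meet $\partial D$.
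\end{proof}

\section{Peak functions in higher dimension}

\subsection{A necessary condition}
The following is an analogue of a theorem of R.~Basener \cite{ba}. It holds in every dimension $2n\ge4$.

\begin{prop}\label{nec}
If no boundary point near $p$ is strictly $J$-pseudoconvex, there is no local peak $J$-plurisubharmonic function at $p$.
\end{prop}

\begin{proof}
Suppose that $\varphi$ is one. Take a small coordinate ball $B$ about $p$ such that $|\rho|<1$ and $\LL|z|^2\geq c|v|^2$ on $\overline B$. The least eigenvalue of $\LL\rho$ on $\ker\theta_\rho$ is Lipschitz, and it is nonpositive on $\partial D$. So at each $z\in D\cap B$ there is a unit vector $v_z\in\ker\theta_\rho$ with $\LL\rho(z,v_z)\leq C|\rho(z)|$. This means that $\LL\log(-\rho)(z,v_z)\geq-C$.

Choose $b>0$ with $\varphi\leq-2b$ on $\overline D\cap\partial B$, a point $z_0\in D\cap B$ with $\varphi(z_0)>-b$, and $\kappa>0$ with $\kappa|z|^2\leq b$ on $B$. Let
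$$F=\varphi+\kappa|z|^2+\kappa'\log(-\rho),$$
where $\kappa'>0$ is so small that $F(z_0)>-b$ and $C\kappa'<c\kappa$. We have $F\leq-b$ on $D\cap\partial B$, and $F\to-\infty$ at $\partial D$. So $F$ attains its maximum at some $z\in D\cap B$. On a small disc through $z$ tangent to $v_z$, $F$ is the sum of a subharmonic function and a smooth function with positive Laplacian. Such a sum has no interior maximum, a contradiction.
\end{proof}

\subsection{A counterexample}\label{secex}
Let $n\geq3$, and write $z_j=x_j+iy_j$ on $\C^n$. Put
$$t=y_2-x_1,\qquad \beta=-t\,dx_2+\big(y_2-\tfrac12t^2\big)dy_1,$$
$$\omega_2=dz_2+t\,dy_1,\qquad \omega_3=dz_3+i\beta,\qquad \omega_j=dz_j\quad(j\neq2,3).$$
The real and imaginary parts of the $\omega_j$ come from the standard coframe by a unipotent triangular matrix with polynomial entries. So the conditions $\omega_j(Jv)=i\omega_j(v)$ define an almost complex structure with polynomial coefficients, and $J(0)=J_{st}$.

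We have $dx_3=\re\omega_3$, hence $d^cx_3=\im\omega_3=dy_3+\beta$. Moreover
\begin{align*}
d\beta&=(dx_1-dy_2)\wedge(dx_2+t\,dy_1)-dy_1\wedge dy_2\\
&=\re(\omega_1\wedge\omega_2)+\re\omega_2\wedge\im\omega_2.
\end{align*}
The form $\omega_1\wedge\omega_2$ vanishes on every pair $(v,Jv)$. Therefore
\begin{equation}\label{x3}
\LL x_3(z,v)=|\omega_2(v)|^2.
\end{equation}

Let $(f_l)$ be a finite family of holomorphic polynomials in $z_1,z_4,\dots,z_n$ which includes $z_4,\dots,z_n$. For $n=3$ it may be empty. The forms $df_l$ are $J$-linear. Put $\rho_0=x_3+\sum|f_l|^2$.

\begin{lem}\label{type}
The function $\rho_0$ is $J$-plurisubharmonic, and $\{\rho_0=0\}$ has D'Angelo type at most four at every point.
\end{lem}

\begin{proof}
Let $u$ be a $J$-holomorphic germ. Write $u^*\omega_j=b_j\,d\zeta$ and $g_l=f_l\circ u$. By \eqref{x3},
\begin{equation}\label{two}
\Delta(\rho_0\circ u)=|b_2|^2+4\sum|g_l'|^2,\qquad 2\partial_\zeta(\rho_0\circ u)=b_3+2\sum\bar g_lg_l'.
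\end{equation}
The first identity shows that $\rho_0$ is $J$-plurisubharmonic. Pulling back the identity $d\omega_2=(\im\omega_2-\re\omega_1)\wedge\im\omega_1$ gives $|b_1|^2\leq2|\partial_{\bar\zeta}b_2|+|b_1||b_2|$. Hence
\begin{equation}\label{b1}
|b_1|^2\leq4|\partial_{\bar\zeta}b_2|+|b_2|^2.
\end{equation}

Let $u$ be nonconstant and $k=\ord(u-u(0))$, so that $\min_j\ord b_j=k-1$. Suppose that $\ord(\rho_0\circ u)>4k$. By the first identity in \eqref{two}, $b_2$ and all the $g_l'$ have order at least $2k$. This includes $b_4,\dots,b_n$. By the second identity, $\ord b_3\geq2k$. By \eqref{b1}, $2\ord b_1\geq2k-1$. So every $b_j$ has order at least $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $\rho_0=x_3+\sum_{j\geq4}|z_j|^2$. At every point, the vector with $\omega_1(v)=1$ and $\omega_j(v)=0$ for $j\geq2$ is complex tangent and Levi null. By Proposition \ref{nec}, no boundary point of $\{\rho_0<0\}$ has a local peak function.

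It remains to make the domain bounded. Choose $R>0$ such that $|z|^2$ is strictly $J$-plurisubharmonic for $|z|<3R$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,R^2]$, $\chi'>0$ on $(R^2,\infty)$ and $\chi(4R^2)>2R$. Put $\rho=\rho_0+\chi(|z|^2)$.

This function is convex in the Euclidean sense, takes negative values near $0$, and is positive for $|z|=2R$. So it is a defining function of a smooth convex domain $D\Subset\{|z|<2R\}$, and it is $J$-plurisubharmonic near $\overline D$. At boundary points with $|z|>R$ we have $\Delta(\rho\circ u)\geq c|u_x|^2$, so the type is at most two. At those with $|z|\leq R$, the difference $\rho-\rho_0$ vanishes to infinite order, so the type is at most four by Lemma \ref{type}. Finally $D$ coincides with $\{\rho_0<0\}$ in $\{|z|<R\}$, which gives (3).
\end{proof}

\subsection{Dimension six}\label{secsix}
Assume the hypotheses of the first assertion of Theorem D. We call a function \emph{flat} at a point if it vanishes there to infinite order. Let $S$ be an open neighborhood of $p$ in $\partial D$ on which the boundary is $J$-pseudoconvex of finite regular type and the Levi determinant is nowhere flat.

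We follow the scheme of the integrable case \cite{df,ca1,si}, which passes from a stratification to Catlin's property (P) and then to peak functions. The dimension is used only in the next lemma.

\begin{lem}\label{strat}
Every nonempty compact set $K\subset S$ has a point $q$ near which some smooth strictly $J$-plurisubharmonic function vanishes on $K$.
\end{lem}

\begin{proof}
Suppose not. Call a nonempty relatively open subset of $K$ a \emph{piece}. Let $Z\subset S$ be a submanifold of least dimension containing a piece, and replace $K$ by this piece. Then:

\smallskip
$(*)$ \emph{A smooth function on an open subset of $Z$ which vanishes on $K$ is flat at the points of $K$.}
\smallskip

Indeed its differential vanishes on $K$, by minimality, and the argument can be repeated for its derivatives.

Let $f_j$ be independent local equations of $Z$, and put $T^J_qZ=T_qZ\cap JT_qZ$. At $q\in Z$ the Levi form of $\sum f_j^2$ is $2\sum|\theta_{f_j}|^2$, whose null space is $T^J_qZ$. Considering $f+A\sum f_j^2$ with $A$ large, we see from our assumption that:

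\smallskip
$(**)$ \emph{If $q\in K$ and $f$ vanishes on $Z$ near $q$, then $\LL f$ is not positive definite on $T^J_qZ$.}
\smallskip

Taking $f=0$ shows that $T^J_qZ\neq0$. Taking $f=\rho$ shows that the Levi determinant vanishes on $K$, so $\dim Z\leq4$ by $(*)$. After passing to a smaller piece, $\dim T^JZ$ is constant on $K$, equal to $2$ or $4$.

Fix $q\in K$. We claim that there is a submanifold $\Sigma\subset Z$ through $q$, of positive dimension, whose tangent bundle is $J$-invariant to infinite order at $q$. If $\dim T^JZ=4$ on $K$, then $\Sigma=Z$ works, by $(*)$.

Let $\dim T^JZ=2$ on $K$. Among the forms $df_j\circ J$ restricted to $TZ$, choose $\dim Z-2$ which are independent at $q$. Near $q$ their common kernel is a smooth plane field $E\subset TZ$, equal to $T^JZ$ on $K$. Let $X$ be a nonvanishing section of $E$, and let $Y$ be the orthogonal projection of $JX$ onto $E$. By $(*)$, $Y-JX$ is flat on $K$. So if $f$ vanishes on $Z$, the functions $d^cf(X)$ and $d^cf(Y)$ are flat on $K$. On $K$ we therefore have
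$$\LL f(\cdot,X)=dd^cf(X,Y)=df(J[X,Y]).$$
By $(**)$ applied to $\pm f$, this is zero. Hence $[X,Y]\in E$ on $K$.

Choose coordinates $s_1,s_2,\dots$ on $Z$ centered at $q$, such that $X=\partial_1$ and $E$ is spanned by $\partial_1,\partial_2$ along $\{s_1=0\}$. Then $E$ is spanned by $\partial_1$ and $\partial_2+\sum_{j\geq3}c_j\partial_j$, where $c_j=0$ on $\{s_1=0\}$. The bracket condition says that $\partial_1c_j=0$ on $K$. By $(*)$, $\partial_1c_j$ is flat at $q$, and so $c_j$ is flat at $q$. Thus $\Sigma=\{s_j=0,\ j\geq3\}$ proves the claim.

Now take coordinates on $M$ centered at $q$ in which $\Sigma$ is a linear subspace. Let $\pi$ be a linear projection onto $\Sigma$, and let $0\neq v\in\Sigma$. By recursion on the powers of $y$, the problem
$$u_y=\pi J(u)u_x,\qquad u(x,0)=xv,$$
has a formal power series solution with values in $\Sigma$. By the claim, it solves $u_y=J(u)u_x$ formally. Its truncations take values in $\Sigma\subset\partial D$. So (F1) gives immersed $J$-holomorphic germs with arbitrarily high order of contact at $q$. This contradicts finite type.
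\end{proof}

A compact set $K$ has \emph{property} (P) if for all $A,\kappa>0$ there is a smooth $f$ with $|f|<\kappa$ and $\LL f\geq A|v|^2$ near $K$. Using a cutoff, we may take $f$ defined on $M$, with $|f|<\kappa$ everywhere.

\begin{lem}\label{propP}
Every compact set $S_1\subset S$ has property {\rm(P)}.
\end{lem}

\begin{proof}
Let $K$ be compact, and let $0\leq\chi\leq1$ be a cutoff such that $K\cap\operatorname{supp}\chi$ has (P). The product rule gives
$$\LL(\chi^2e^f)\geq e^f\big(\chi^2\LL f-4|\theta_\chi|^2+\LL(\chi^2)\big).$$
Given $A,\kappa>0$, take first $\kappa'$ small and then $f$ with $|f|<1$ and large Levi form on $K\cap\operatorname{supp}\chi$. The function $g=\kappa'\chi^2e^f$ then satisfies
$$|g|<\kappa,\qquad \LL g\geq(A\chi^2-\kappa)|v|^2\quad\text{on }K.$$
This has two consequences.

(a) If every point of $K$ has a compact neighborhood in $K$ with (P), then $K$ has (P). Indeed, add finitely many functions $g$ whose cutoffs satisfy $\sum\chi_j^2\geq1$ on $K$.

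(b) If a compact set $K'\subset K$ has (P), and so does every compact subset of $K\setminus K'$, then $K$ has (P). Indeed, take a small function $f$ with large Levi form on an open neighborhood $V$ of $K'$. Take $\chi=1$ on $K\setminus V$, with support disjoint from $K'$. Then $f+g$ works, if $A$ is large compared with the $\mathcal C^2$ norm of $f$.

Now let $K$ be the compact set of points of $S_1$ which have no compact neighborhood in $S_1$ with (P). Suppose that $K\neq\emptyset$. Large multiples of the function in Lemma \ref{strat} show that $K\cap\overline V$ has (P), for a small ball $V$ centered at some $q\in K$. By (a) and (b), $S_1\cap\overline V$ has (P), contradicting $q\in K$. So $K$ is empty, and (a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $B$ be a small coordinate ball centered at $p$, with $\overline B\cap\partial D\subset S$. We first recall the barrier of K.~Diederich and A.~Sukhov \cite{ds}. By \eqref{levi}, for large $A$ the function $\sigma=-\log(-\rho)+A|z|^2$ satisfies, on $D\cap\overline B$,
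$$\LL\sigma\geq|v|^2+\frac{|\theta_\rho|^2}{2\rho^2}\geq c|\theta_\sigma|^2.$$
So for $0<\alpha<c$ the function $\mu=-e^{-\alpha\sigma}$ is strictly $J$-plurisubharmonic there. It is negative, and extends continuously by $0$ to $\partial D\cap\overline B$.

By Lemma \ref{propP}, for each integer $k\geq1$ there is a smooth $f_k$ with $|f_k|<1/k$ such that $f_k-k|z|^2$ is $J$-plurisubharmonic near $\partial D\cap\overline B$. For $A_k$ large,
$$\varphi_k=f_k-k|z|^2-1/k+A_k\mu$$
is $J$-plurisubharmonic on $D\cap B$. It is continuous on $\overline D\cap B$, with $\varphi_k\leq-k|z|^2$ and $\varphi_k(p)\geq-2/k$.

Put $\varphi=\sup_k\varphi_k$. Then $\varphi(p)=0$ and $\varphi\leq-|z|^2$. Being lower semicontinuous, $\varphi$ is therefore continuous at $p$. Away from $p$ the supremum is locally a maximum of finitely many terms. Hence $\varphi$ is a local peak $J$-plurisubharmonic function at $p$.

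If the data are real analytic and the Levi determinant is flat at $p$, then it vanishes near $p$. By Proposition \ref{nec} there is no peak function at $p$. This proves the converse.

Finally let $n\geq4$, take $J$ as in Subsection \ref{secex}, and put
$$\rho_0=x_3+|z_1z_4|^2+\sum_{j\geq4}|z_j|^2.$$
By Lemma \ref{type}, $\{\rho_0<0\}$ is $J$-pseudoconvex of type at most four. By \eqref{two}, it is strictly $J$-pseudoconvex where $z_4\neq0$. The data are real analytic, so the Levi determinant is nowhere flat. A peak function at $0$ would restrict, on the $J$-complex subspace $\{z_4=\dots=z_n=0\}$, to a peak function for $\{x_3<0\}\subset\C^3$. We saw in the proof of Theorem C that there is none.
\end{proof}

\end{document}
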